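\documentclass[a4paper,leqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{palatino}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\def\SS{{\mathbb S}}
\def\RR{{\mathbb R}}
\def\RRR{{\mathrm R}}
\def\WWW{{\mathrm W}}
\def\CCC{{\mathrm C}}
\def\AAA{{\mathrm A}}
\def\Ric{{\mathrm{Ric}}}
\def\Riem{{\mathrm{Riem}}}
\def\one{{\mathbf 1}}
\DeclareMathOperator{\tr}{tr}

\title[Quasi--Einstein Manifolds with Zero Radial or Harmonic Weyl Curvature]{Quasi--Einstein Manifolds with\\ Zero Radial or Harmonic Weyl Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify, locally and globally, the quasi--Einstein manifolds of dimension $n\geq4$ which satisfy just one of the conditions $\WWW(\cdot,\cdot)\nabla f=0$ and $\operatorname{div}\WWW=0$, for every value of the parameter $\mu$ except the conformally Einstein one, $\mu=\frac1{2-n}$. For $\mu>\frac1{2-n}$ the first condition alone forces a warped product structure with $(n-1)$--dimensional Einstein fibers. This range is sharp for all $n\geq5$, and we find all the exceptions below it. Under the second condition the metric is a multiply warped product with at most two fibers, apart from a sporadic family with four fibers in the dimensions $n=4k+1\geq9$.
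\end{abstract}

\maketitle

\section{Introduction}

A connected Riemannian manifold $(M^n,g)$ is \emph{quasi--Einstein} (see~\cite{CSW}) if
\begin{equation}\label{qem}
\Ric+\nabla^2f-\mu\,df\otimes df=\lambda g
\end{equation}
for some smooth function $f$ and some constants $\mu,\lambda\in\RR$. It is \emph{nontrivial} if $f$ is not constant. The choice $\mu=0$ gives the gradient Ricci solitons. The value $\mu=\frac1{2-n}$ is degenerate: there $e^{-2f/(n-2)}g$ is Einstein, and every harmonic function $f$ on a Euclidean domain yields a conformally flat solution $g=e^{2f/(n-2)}g_{\RR^n}$ with $\lambda=0$.

We say that a solution of~\eqref{qem} is of \emph{warped type} if
$$
g=dt^2+y(t)^2g_F\,,\qquad f=f(t)\,,\qquad g_F\ \text{Einstein}.
$$
Here ``Einstein'' means, in any dimension, that the Ricci tensor is a constant multiple of the metric. Catino, Mantegazza, Mazzieri and Rimoldi~\cite{CMMR} proved that, if $n\geq3$ and $\mu\neq\frac1{2-n}$, a complete locally conformally flat solution is of warped type near the regular points of $f$, with fibers of constant curvature.

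For $n\geq4$, conformal flatness has two natural weakenings in terms of the Weyl tensor $\WWW$, namely \emph{zero radial Weyl curvature} and \emph{harmonic Weyl curvature}:
$$
{\rm(R)}\quad \WWW(\cdot,\cdot)\nabla f=0\,,\qquad\qquad{\rm(H)}\quad\operatorname{div}\WWW=0\,.
$$
Catino~\cite{Catino} obtained the warped product structure from (R) and (H) together, for a more general equation. He, Petersen and Wylie~\cite{HPW} obtained it from (H) and $\WWW(\nabla f,\cdot,\nabla f,\cdot)=0$ when $0<\mu<1$.

Under (H) alone, gradient Ricci solitons were classified by Kim~\cite{Kim4,Kim} and Li~\cite{Li}. Shin~\cite{Shin} treated~\eqref{qem} for $n=4$ and $\mu\neq0,\pm1,-\frac12$. For $n\geq5$, Cao, Li and Siene~\cite{CLS} gave the classification in the range $0<\mu<1$, where they showed that the Ricci tensor has at most three distinct eigenvalues. Vacuum static spaces, which are related to $\mu=1$, are studied in~\cite{KimStatic,LiStatic}.

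Condition (R) has mostly been used together with other hypotheses, such as $\operatorname{div}^4\WWW=0$ in~\cite{BM}, or compactness and a static equation in~\cite{BBBV}. Recently Li and Yu~\cite{LiYu} considered it on its own for $\mu=0$ (see Remark~\ref{remR}).

\medskip

We set $\Riem(X,Y)=\nabla_X\nabla_Y-\nabla_Y\nabla_X-\nabla_{[X,Y]}$, and we identify symmetric $2$--tensors with endomorphisms and scalars with multiples of the identity. If $\RRR$ is the scalar curvature, $J=\frac{\RRR}{2(n-1)}$ and $\AAA=\frac1{n-2}(\Ric-J)$, then
\begin{equation}\label{weyl}
\Riem(X,Y)Z=\WWW(X,Y)Z+\AAA(Y,Z)X-\AAA(X,Z)Y+g(Y,Z)\AAA X-g(X,Z)\AAA Y\,.
\end{equation}
The Cotton tensor $\CCC(X,Y)=(\nabla_X\AAA)Y-(\nabla_Y\AAA)X$ is trace--free, and for $n\geq4$ it is a nonzero constant multiple of $\operatorname{div}\WWW$.

\medskip

We determine the solutions of (R) and those of (H) for all nondegenerate $\mu$. The first two theorems do not require completeness. All the models are understood up to a homothety of $g$ and the addition of a constant to $f$.

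\begin{teo}\label{radial}
Let $(M^n,g)$, $n\geq4$, be quasi--Einstein with $\mu\neq\frac1{2-n}$. Then {\rm(R)} holds near a regular point of $f$ if and only if, near that point, one of the following occurs.
\begin{enumerate}
\item[(i)] The solution is of warped type.
\item[(ii)] $\mu<\frac1{2-n}$, $\lambda=0$ and
\begin{equation}\label{exc}
g=e^{2\tau}\Big(e^{2(n_2-n_1)\varepsilon\tau}d\tau^2+e^{2(n_2-1)\varepsilon\tau}g_1+e^{-2(n_1-1)\varepsilon\tau}g_2\Big)\,,\qquad f=(n-2)\tau\,,
\end{equation}
where $g_1,g_2$ are Ricci--flat, of dimensions $n_1,n_2\geq2$ with $n_1+n_2=n-1$, and
\begin{equation}\label{eps}
(n-1)(n_1-1)(n_2-1)\,\varepsilon^2=-(n-2)\big(1+(n-2)\mu\big)\,.
\end{equation}
\end{enumerate}
In particular, for $\mu>\frac1{2-n}$ condition {\rm(R)} is necessary and sufficient for the solution to be of warped type around the regular points of $f$.
\end{teo}

\begin{teo}\label{harmonic}
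Let $(M^n,g)$, $n\geq4$, be quasi--Einstein with $\mu\neq\frac1{2-n}$. Then {\rm(H)} holds near a regular point of $f$ if and only if, near that point, one of the following occurs.
\begin{enumerate}
\item[(i)] The solution is of warped type.
\item[(ii)] The manifold is a Riemannian product $M_1\times M_2$, where $M_2$ is Einstein with constant $\lambda$, $f$ is a function on $M_1$, and $M_1$ is a solution of warped type with constant scalar curvature, $2\leq\dim M_1\leq n-1$. If $\mu\neq1$, the factor $M_1$ is Einstein.
\item[(iii)] $\lambda=0$, $f=f(\tau)$ and
\begin{equation}\label{kasner}
g=e^{2(c\tau-f)}d\tau^2+e^{2a\tau}g_1+e^{2b\tau}g_2\,,\qquad
\ddot f+(c-\dot f)^2-\mu\dot f^2=n_1a^2+n_2b^2\,,
\end{equation}
where $g_1,g_2$ are Ricci--flat of dimensions $n_1,n_2\geq1$, $a\neq b$ are nonzero constants, $c=n_1a+n_2b$, and $(1+\mu)\dot f=c-a-b$.
\item[(iv)] For some integer $k\geq2$ we have $n=4k+1$, $\mu=\frac1{1-3k}$, $\lambda=-4$ and
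\begin{equation}\label{four}
g=\frac{dt^2+e^{2t}g_1+e^{-2t}g_2+\cosh^2\!t\;g_3+\sinh^2\!t\;g_4}{\sinh^2 2t}\,,\qquad f=(1-3k)\log\sinh2t\,,
\end{equation}
where $t>0$ and $g_1,\dots,g_4$ are $k$--dimensional Einstein metrics with constants $0,0,1,-1$.
\end{enumerate}
\end{teo}

We say that a complete solution of dimension $l\geq2$ is \emph{globally of warped type} if it is of warped type on $\RR\times F$, or if both $g$ and $f$ are rotationally symmetric on $\RR^l$ or $\SS^l$.

\begin{teo}\label{global}
Let $(M^n,g)$, $n\geq4$, be a complete, simply connected, nontrivial quasi--Einstein manifold with $\mu\neq\frac1{2-n}$.
\begin{enumerate}
\item[(i)] Condition {\rm(R)} holds if and only if $M$ is globally of warped type, or $M=\RR\times F_1\times F_2$ with
\begin{equation}\label{solv}
g=dt^2+e^{2(n_1-1)t}g_1+e^{-2(n_2-1)t}g_2\,,\qquad f=(n-2)(n_1-n_2)\,t\,,
\end{equation}
where the $(F_i,g_i)$ are complete and Ricci--flat, of dimensions $n_1>n_2\geq2$, and
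$$
\lambda=0\,,\qquad\mu=\frac1{2-n}-\frac{(n-1)(n_1-1)(n_2-1)}{(n-2)^2(n_1-n_2)^2}\,.
$$
\item[(ii)] Condition {\rm(H)} holds if and only if $M$ is globally of warped type, or $M=M_1\times M_2$ as in Theorem~\ref{harmonic}(ii), with $M_1$ globally of warped type.
\end{enumerate}
\end{teo}

\begin{rem}\label{remR}
The metrics~\eqref{exc} exist for every $n\geq5$ and every $\mu<\frac1{2-n}$, so the range in the last sentence of Theorem~\ref{radial} is optimal. For $n_1=n_2$ they are conformal to $d\tau^2+e^{2\tau}g_1+e^{-2\tau}g_2$, which Hor\'acio~\cite{Horacio} used to separate the two Weyl conditions among multiply warped products.

For $\mu=0$, a statement equivalent to Theorem~\ref{radial} is~\cite[Theorem~1.2]{LiYu}. We do not use it. The proof of~\cite[Proposition~3.1]{LiYu} appears to discard the contraction of $\WWW$ with $\nabla^2f$, whose vanishing is not evident beforehand.
\end{rem}

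\begin{rem}
Solutions of the types (i)--(iii) in Theorem~\ref{harmonic} occur in~\cite{Kim4,Kim,Shin,CLS}. What is new is the classification for all $\mu\neq\frac1{2-n}$, together with the family~\eqref{four}. The latter has five distinct Ricci eigenvalues at a generic point, so the bound of~\cite{CLS} does not extend to negative $\mu$.
\end{rem}

The main difficulty is to bound the number of principal curvatures of the level sets of $f$. These hypersurfaces behave like isoparametric ones, and their principal distributions are not parallel a priori. We show in Lemma~\ref{key} that a symmetric matrix built from their mixed sectional curvatures has rank at most two. This handles (R) and (H) at once.

\section{The level sets of $f$}

{\em Throughout the proofs we assume $n\geq4$ and we set}
$$
N=n-1\,,\qquad\kappa=1+(n-2)\mu\neq0\,,\qquad\psi=\tfrac{f}{n-2}\,,\qquad\widetilde g=e^{-2\psi}g\,.
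$$

\begin{lemma}
On a quasi--Einstein manifold we have
\begin{gather}
\label{id1}\Riem(X,Y)\nabla f=-(n-2)\CCC(X,Y)-X(J)Y+Y(J)X+\mu\big(Y(f)\nabla_X\nabla f-X(f)\nabla_Y\nabla f\big)\,,\\
\label{id2}N\,dJ=(1-\mu)\Ric(\nabla f,\cdot)+\mu(\RRR-N\lambda)\,df\,,\\
\label{id3}\Ric_{\widetilde g}=(n-2)\kappa\,d\psi\otimes d\psi+\rho\,\widetilde g\,,\qquad\text{where}\quad\rho=\widetilde\Delta\psi+\lambda e^{2\psi}\,,\\
\label{id4}d\rho=2\kappa\,\widetilde\Delta\psi\,d\psi=2\kappa(\rho-\lambda e^{2\psi})\,d\psi\,.
\end{gather}
\end{lemma}

\begin{proof}
Differentiating~\eqref{qem} and skew--symmetrizing gives~\eqref{id1}. Its trace in $X$, combined with~\eqref{qem}, is~\eqref{id2}. Equation~\eqref{id3} follows from~\eqref{qem} and the conformal transformation law of the Ricci tensor. Finally, \eqref{id4} is the contracted Bianchi identity for $\widetilde g$.
\end{proof}

For a metric $dt^2+g_t$ on $I\times\Sigma$, with $I$ an interval, let $h=\nabla\partial_t$ be the shape operator of the slices and $H=\tr h$. A prime denotes $\partial_t$. Recall that $h'+h^2=-\Riem(\cdot,\partial_t)\partial_t$, and that $h$ is a Codazzi tensor of $g_t$ exactly when $\Riem(X,Y)\partial_t=0$ for all $X,Y$ tangent to $\Sigma$. If $h$ is Codazzi, $f=f(t)$ and $\varphi=f'$, the Gauss equation shows that~\eqref{qem} is equivalent to
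\begin{equation}\label{ode}
\Ric_{g_t}=\lambda+h'+(H-\varphi)h\,,\qquad\lambda=\varphi'-H'-|h|^2-\mu\varphi^2\,.
\end{equation}

The next lemma follows the approach of~\cite{CaoChen,CMMR}. Under (H) it is essentially known (see~\cite{Kim,Li,Shin,CLS}).

\begin{lemma}\label{level}
Condition {\rm(R)}, respectively {\rm(H)}, holds near a regular point of $f$ if and only if, locally, $g=dt^2+g_t$, $f=f(t)$, $H=H(t)$, $h$ is a Codazzi tensor of $g_t$, and
\begin{equation}\label{ric}
h'+h^2=\alpha+\beta h
\end{equation}
for some function $\alpha(t)$, where $\beta=\frac{\varphi}{n-2}$, respectively $\beta=-\mu\varphi$. Under {\rm(H)} one has $\alpha=-J'/\varphi$.
\end{lemma}

\begin{proof}
In both cases $g(\CCC(X,Y),\nabla f)=0$. Under (R) this is because $0=\nabla^c(\WWW_{abcd}\nabla^df)=(\nabla^c\WWW_{abcd})\nabla^df$. Take $X\perp\nabla f$ and $Y=\nabla f$ in~\eqref{id1}, and pair with $\nabla f$. We get $X(J)=-\mu\Ric(X,\nabla f)$, and then~\eqref{id2} gives $\kappa\Ric(X,\nabla f)=0$. Hence $\nabla f$ is a Ricci eigenvector and $X(J)=X(|\nabla f|^2)=0$.

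Thus, locally, $g=dt^2+g_t$, where $f$ and $J$ are functions of $t$ and $\varphi\neq0$. By~\eqref{qem},
$$
\Ric(\partial_t,\partial_t)=\lambda-\varphi'+\mu\varphi^2\,,\qquad\Ric|_{T\Sigma}=\lambda-\varphi h\,,
$$
and taking the trace we see that $H=H(t)$.

Now let $X,Y$ be tangent to $\Sigma$. Under (R), formula~\eqref{weyl} gives $\Riem(X,Y)\partial_t=0$ and
$$
\Riem(X,\partial_t)\partial_t=\AAA(\partial_t,\partial_t)X+\tfrac1{n-2}(\lambda-J-\varphi h)X\,.
$$
Under (H), formula~\eqref{id1} gives $\Riem(X,Y)\partial_t=0$ and $\varphi\,\Riem(X,\partial_t)\partial_t=J'X+\mu\varphi^2hX$. This proves the direct implications.

Conversely, the stated properties imply $J=J(t)$. The same formulas then show that $T=\WWW(\cdot,\cdot)\partial_t$, respectively $T=\CCC$, satisfies $T(X,Y)=0$, and that $X\mapsto T(X,\partial_t)$ is a multiple of the identity of $T\Sigma$. Being trace--free, $T$ vanishes.
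\end{proof}

If (R) and (H) both hold, subtracting the two versions of~\eqref{ric} shows that the slices are umbilical. This is the situation of~\cite{CMMR}. In the rest of the section we assume only one of them, and we shrink $I$ and $\Sigma$ when needed.

By~\eqref{ric}, $(\tr h^j)'=j(\alpha\tr h^{j-1}+\beta\tr h^j-\tr h^{j+1})$. Starting from $H=H(t)$, it follows that all the traces $\tr h^j$ depend only on $t$, and so do the eigenvalues of $h$. By uniqueness for~\eqref{ric}, the eigenspaces $E_1,\dots,E_p\subset T\Sigma$ do not depend on $t$. The corresponding eigenvalues $x_1(t),\dots,x_p(t)$ are everywhere distinct solutions of $x'+x^2=\alpha+\beta x$. We set $n_i=\dim E_i$. Fixing $t_0\in I$, we have
$$
g_t=\sum_iy_i^2\,g_{t_0}|_{E_i}\,,\qquad y_i'=x_iy_i\,,\quad y_i(t_0)=1\,.
$$
By~\eqref{ode}, $\Ric_{g_t}$ acts on $E_i$ as a scalar $r_i(t)$. Fix a point of $\Sigma$ and a local $g_t$--orthonormal eigenframe $\{e_a\}$, and define at that point
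$$
K_{ij}(t)=\frac1{n_in_j}\sum_{e_a\in E_i,\ e_b\in E_j}g_t\big(\Riem_{g_t}(e_a,e_b)e_b,e_a\big)\,,\qquad\text{so that}\quad r_i=\sum_jn_jK_{ij}\,.
$$
The following is the intrinsic form of Cartan's identity~\cite{Cartan}.

\begin{lemma}\label{cartan}
For every $i$ we have $\sum_{j\neq i}\frac{n_jK_{ij}}{x_i-x_j}=0$. If $p\leq2$, or if $p=4$ and $K_{ij}=0$ at every point for all $i\neq j$, then $h$ is parallel on each slice. In that case, locally, $g=dt^2+\sum_iy_i^2g_i$ with Einstein metrics $g_i$, and $r_i'=-2x_ir_i$.
\end{lemma}

\begin{proof}
We work on one slice. Write $x_a$ for the eigenvalue of $e_a$, and $h_{abc}$, $h_{abcd}$ for the components of $\nabla h$, $\nabla^2h$. The tensor $h_{abc}=(x_a-x_b)g_t(\nabla_{e_c}e_a,e_b)$ is totally symmetric, so it vanishes unless $x_a,x_b,x_c$ are distinct. Let $x_a\neq x_b$. Differentiating $h_{aab}=0$ along $e_b$ gives $h_{aabb}=-2\sum_ch_{abc}^2/(x_a-x_c)$, the sum being over $x_c\neq x_a,x_b$. By the Ricci identity, $h_{aabb}-h_{bbaa}$ is $x_a-x_b$ times the sectional curvature of $e_a\wedge e_b$. Therefore
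$$
n_in_jK_{ij}=2\sum_{l\neq i,j}\frac{T_{ijl}}{(x_i-x_l)(x_j-x_l)}\qquad(i\neq j)\,,
$$
where $T_{ijl}\geq0$ is the sum of the $h_{abc}^2$ with $e_a\in E_i$, $e_b\in E_j$, $e_c\in E_l$. The first claim follows by skew--symmetry in $j,l$.

If $p\leq2$, there are no three distinct eigenvalues, so $\nabla h=0$. If $x_i,x_j$ are consecutive eigenvalues, all the denominators above are positive, and $K_{ij}=0$ forces $T_{ijl}=0$ for all $l$. For $p=4$ any three eigenvalues include two consecutive ones, so again $\nabla h=0$. The last assertion follows from the local de Rham theorem.
\end{proof}

We now remove $\beta$ by a conformal change. Let $w=\psi$ under (R) and $w=-\mu f$ under (H), so that $w'=\beta$, and set
$$
\widehat g=e^{-2w}g\,,\qquad u=w-\psi=\begin{cases}0&\text{under (R),}\\-\kappa\psi&\text{under (H).}\end{cases}
$$
The unit normal of the slices for $\widehat g$ is $e^w\partial_t$. Their shape operator $\widehat h=e^w(h-\beta)$ is Codazzi, has the same eigenspaces as $h$, and satisfies $e^w\widehat h'+\widehat h^2=e^{2w}(\alpha-\beta')$. Since $\widetilde g=e^{2u}\widehat g$, equation~\eqref{id3} becomes
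\begin{equation}\label{dual}
\Ric_{\widehat g}=(n-2)\big(\widehat\nabla^2u-du\otimes du+\kappa\,d\psi\otimes d\psi\big)+\eta\,\widehat g\,,\qquad\eta=e^{2u}(\rho+\widetilde\Delta u)\,.
\end{equation}
Under (R) we have $\eta=\rho$. Under (H) we have $\eta=e^{-2\kappa\psi}\big((1-\kappa)\rho+\kappa\lambda e^{2\psi}\big)$, which is \emph{constant} by~\eqref{id4}. This is the constant of Kim and Kim~\cite{KimKim}, and~\eqref{dual} is then the duality observed by Case~\cite{Case}.

\medskip

{\em Until further notice, the symbols $t,g_t,h,H,\alpha,x_i,y_i,r_i,K_{ij}$ refer to $\widehat g$.}

\medskip

Thus $x_i'=\alpha-x_i^2$ and $y_i''=\alpha y_i$, and Lemma~\ref{cartan} applies to $\widehat g$ with the same proof. With $\omega=(n-2)u'$, the tangential and normal parts of~\eqref{dual} read
\begin{gather}
\label{tan}r_i=\eta+\alpha+(H+\omega)x_i-x_i^2\,,\\
\label{nor}N\alpha+\eta+\omega'=(n-2)(u'^2-\kappa\psi'^2)\,.
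\end{gather}

\begin{lemma}\label{key}
If $p\geq3$, then $\alpha$ is constant and there are functions $m_0,m_1,m_2$ of $t$ such that
\begin{gather}
\label{k1}K_{ij}+\frac{x_i^2-\alpha}{n_i}\,\delta_{ij}=m_0+m_1(x_i+x_j)+m_2x_ix_j\,,\\
\label{k2}m_0'=-2\alpha m_1\,,\qquad m_1'=-m_0-\alpha m_2\,,\qquad m_2'=-2m_1\,.
\end{gather}
Moreover, setting $m=m_2-1$, we have
\begin{equation}\label{k3}
\eta=Nm_0+m_1H\,,\qquad\omega=mH-\tfrac N2m'\,,\qquad\tfrac12m'H-m|h|^2=(n-2)(u'^2-\kappa\psi'^2)\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $Y$ be the endomorphism equal to $y_i(t)$ on $E_i$, so that $g_t=g_{t_0}(Y\cdot,Y\cdot)$. All the $y_i$ solve the same linear equation, hence $Y=z_1(t)+z_2(t)h(t_0)$, where $z_1,z_2$ are its fundamental solutions at $t_0$. In particular, $Y$ is a Codazzi tensor of $g_{t_0}$. The connection $Y^{-1}\circ\nabla^{g_{t_0}}\circ Y$ is therefore torsion--free, and it preserves $g_t$. It follows that $\Riem_{g_t}=Y^{-1}\Riem_{g_{t_0}}Y$, whence $K_{ij}(t)=K_{ij}(t_0)/(y_iy_j)$ and
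$$
K_{ij}'=-(x_i+x_j)K_{ij}\,.
$$

Let $b_{ij}$ be the left hand side of~\eqref{k1}. On $\RR^p$, with the scalar product $\sum_in_iv_iw_i$, consider the self--adjoint operators
$$
(\Phi v)_i=\sum_jn_jb_{ij}v_j\,,\qquad(Xv)_i=x_iv_i\,.
$$
Since $(x_i^2-\alpha)'=-2x_i(x_i^2-\alpha)-\alpha'$, we have
\begin{equation}\label{phi}
\Phi'=-X\Phi-\Phi X-\alpha'\,.
\end{equation}
Write $x^j=(x_1^j,\dots,x_p^j)$, $\one=x^0$ and $P_j=\operatorname{span}\{\one,x,\dots,x^j\}$. The operator $D=\partial_t+X$ maps sections of $P_j$ to sections of $P_{j+1}$. It also maps sections of $P_1$ to sections of $P_1$, because $D\one=x$ and $Dx=\alpha\one$. Equation~\eqref{tan} says that
\begin{equation}\label{phione}
\Phi\one=\eta\one+(H+\omega)x\in P_1\,,
\end{equation}
while~\eqref{phi} gives
\begin{equation}\label{rec}
(j+1)\,\Phi x^{j+1}=-D(\Phi x^j)-\alpha'x^j+j\alpha\,\Phi x^{j-1}\qquad(j\geq0)\,,
\end{equation}
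the last term being absent for $j=0$. Hence $\Phi x,\Phi x^2\in P_1$ and, by induction, $\Phi x^j\in P_{j-1}$ for all $j\geq2$.

As $P_{p-1}=\RR^p$, the operator $\Phi$ preserves $P_1$ and induces a nilpotent map on $\RR^p/P_1$. Its restriction to $P_1^\perp$ is thus self--adjoint and nilpotent, hence zero. So the image of $\Phi$ lies in $P_1$, which by symmetry is~\eqref{k1}.

Now~\eqref{rec} with $j=2$ gives $\alpha'x^2\in P_1$. Since $p\geq3$, we conclude that $\alpha'=0$. Substituting~\eqref{k1} in~\eqref{phi}, we obtain
$$
(m_0'+2\alpha m_1)+(m_1'+m_0+\alpha m_2)(x_i+x_j)+(m_2'+2m_1)x_ix_j=0
$$
for all $i,j$, which is~\eqref{k2}. The first two identities in~\eqref{k3} are the components of~\eqref{phione}. The third follows by inserting them in~\eqref{nor} and using $H'=N\alpha-|h|^2$, $m_1=-\frac12m'$ and $m_0=\frac12m''-\alpha(m+1)$.
\end{proof}

By~\eqref{k2}, both $m$ and $m_1$ solve $Q'''=4\alpha Q'$. We will apply the next lemma to $m$ under (R) and to $m_1$ under (H).

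\begin{lemma}\label{two}
Let $\alpha$ be constant and let $Q\not\equiv0$ solve $Q'''=4\alpha Q'$. If $QH-\frac N2Q'$ is constant, then $p\leq2$.
\end{lemma}

\begin{proof}
The function $Q$ is a quadratic form in a basis of solutions of $z''=\alpha z$. Hence it is the product of two complex solutions. Let $z$ be one of them and, on a subinterval where $z\neq0$, let $\zeta$ be a primitive of $z^{-2}$. Every solution is $z$ times an affine function of $\zeta$. Thus $Q=z^2\ell(\zeta)$ and $y_i=z\,\ell_i(\zeta)$, with $\ell,\ell_i$ affine and nonzero. The $\ell_i$ are pairwise nonproportional, because the $x_i$ are distinct. With a dot for $d/d\zeta$, we have
$$
QH-\tfrac N2Q'=\ell\sum_in_i\frac{\dot\ell_i}{\ell_i}-\tfrac N2\dot\ell\,.
$$
This rational function of $\zeta$ is constant, so the root of each nonconstant $\ell_i$ is a root of $\ell$. Therefore at most one $\ell_i$ is nonconstant. At most one is constant, and the lemma follows.
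\end{proof}

\section{Proof of Theorem~\ref{radial}}

Assume (R), so that $\widehat g=\widetilde g$, $u=\omega=0$ and $\eta=\rho$. If $p\geq3$, the last identity in~\eqref{k3} shows that $m\not\equiv0$, and the second one reads $mH-\frac N2m'=0$. This contradicts Lemma~\ref{two}. If $p=1$, the solution is of warped type by Lemma~\ref{cartan}.

Let then $p=2$, and set
$$
s=x_1+x_2\,,\qquad q=x_1x_2\,,\qquad v=x_1-x_2\neq0\,,\qquad\xi=\psi'\neq0\,,\qquad\theta=\tfrac{2(N-1)}N\kappa\neq0\,.
$$
By~\eqref{tan}, the equations $r_i'+2x_ir_i=0$ of Lemma~\ref{cartan} become
$$
Hx_i^2+(H'+2\rho)x_i+(\rho+\alpha)'+H\alpha=0\,,\qquad i=1,2\,.
$$
Subtracting them and using $H'=N(\alpha+q)-Hs$, we find $N(\alpha+q)+2\rho=0$. Together with~\eqref{nor}, that is $N\alpha+\rho=-\frac N2\theta\xi^2$, this gives
\begin{equation}\label{rho}
\alpha=q-\theta\xi^2\,,\qquad\rho=N\big(\tfrac12\theta\xi^2-q\big)\,.
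\end{equation}
Then~\eqref{tan} takes the form
\begin{equation}\label{fib}
r_1=\tfrac{N-2}2\theta\xi^2+(n_1-1)x_1v\,,\qquad r_2=\tfrac{N-2}2\theta\xi^2-(n_2-1)x_2v\,.
\end{equation}
A one--dimensional fiber would have $r_i=0$, so $n_1,n_2\geq2$. Define
$$
\delta=\frac{n_2-n_1}{N-2}\in(-1,1)\,,\qquad L=\frac{H-s}{N-2}\,,\qquad U=\theta\xi^2+\frac{1-\delta^2}2v^2\,.
$$
Then $x_1=L+\frac{1+\delta}2v$, $x_2=L-\frac{1-\delta}2v$ and $H=NL+\delta v$.

Since $q'=(\alpha-q)s=-\theta\xi^2s$, we have $\rho'=2\kappa(N-1)\xi(\xi'+s\xi)$. On the other hand, \eqref{id4} says that $\rho'=2\kappa\xi(\xi'+H\xi)$. Comparing the two, and using $x_i'=\alpha-x_i^2$, we arrive at the system
\begin{equation}\label{sys}
\xi'=-(L+\delta v)\xi\,,\qquad v'=-(2L+\delta v)v\,,\qquad L'=\delta Lv-U\,.
\end{equation}
In particular $\widetilde\Delta\psi=\xi'+H\xi=(N-1)L\xi$. By~\eqref{id3} and~\eqref{rho},
\begin{equation}\label{lam}
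\lambda e^{2\psi}=N\big(\tfrac12U-L^2-\delta Lv\big)-(N-1)L\xi\,.
\end{equation}

\begin{lemma}
The function $L$ vanishes identically.
\end{lemma}

\begin{proof}
We have $\rho'=N\theta L\xi^2$ and $(L\xi)'=-\xi(U+L^2)$. Hence the derivative of the right hand side of~\eqref{lam} is $\xi\big(N\theta L\xi+(N-1)(U+L^2)\big)$. As $\lambda$ is constant, this equals $2\xi$ times the same right hand side. It follows that
\begin{equation}\label{G}
G:=LY-U=0\,,\qquad\text{where}\quad Y=\gamma\xi+kL+2N\delta v\,,
\end{equation}
with $\gamma=N\theta+2(N-1)$ and $k=3N-1$.

Suppose that $L\neq0$ on some interval. By~\eqref{sys}, $U'=-2(L+\delta v)U-(1-\delta^2)Lv^2$. We differentiate~\eqref{G}, replace $U$ by $LY$ and divide by $L$, obtaining
$$
G_1:=v^2-(Y-\delta v)^2-(k-1)LY+kL^2+(4N-2)\delta Lv=0\,.
$$
We regard $G$ and $G_1$ as quadratic forms in $(L,v,\xi)$. Since $(v/\xi)'=-Lv/\xi\neq0$, the corresponding projective conics have infinitely many common points.

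If $G$ is irreducible over $\mathbb C$, then $G_1$ is a multiple of $G$ by B\'ezout's theorem. The coefficients of $L^2$ show that $G_1=-2(k-1)G$. Setting $L=0$ in this polynomial identity, we get
$$
v^2-\big(\gamma\xi+(2N-1)\delta v\big)^2=(k-1)\big(2\theta\xi^2+(1-\delta^2)v^2\big)\,.
$$
The coefficients of $\xi^2$, $\xi v$ and $v^2$ give in turn $\gamma\neq0$, $\delta=0$ and $k=2$, which is false.

If $G$ is reducible, then $L,v,\xi$ satisfy a nontrivial linear relation on a subinterval, which we may take to be real. As $v/\xi$ is not constant, it has the form $L=Av+B\xi$. Differentiating it by means of~\eqref{sys}, we find
$$
U=L\big(L+(A+2\delta)v\big)=(Av+B\xi)\big(2(A+\delta)v+B\xi\big)\,.
$$
Again because $v/\xi$ is not constant, we can compare coefficients. This gives $B^2=\theta\neq0$, then $3A+2\delta=0$, and finally $\frac14(1-\delta^2)=A(A+\delta)=-\frac29\delta^2$, against $|\delta|<1$.
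\end{proof}

By the lemma and~\eqref{sys}, $U=0$ and $v=(N-2)\varepsilon\xi$ for a constant $\varepsilon\neq0$. Thus
$$
x_1=(n_2-1)\varepsilon\xi\,,\quad x_2=-(n_1-1)\varepsilon\xi\,,\quad\xi'=-(n_2-n_1)\varepsilon\xi^2\,,\quad\theta=-2(n_1-1)(n_2-1)\varepsilon^2\,.
$$
The last equation is~\eqref{eps}, and it forces $\kappa<0$. From~\eqref{fib} and~\eqref{lam} we get $r_1=r_2=0$ and $\lambda=0$. Taking $\tau=\psi$ as a coordinate, so that $dt=d\tau/\xi$, we see that $g=e^{2\tau}\widetilde g$ is homothetic to~\eqref{exc}.

It remains to prove the converse. Solutions of warped type satisfy both (R) and (H) by Lemma~\ref{level}. Next, consider any $g$ and $f$ satisfying~\eqref{kasner}, with Ricci--flat fibers, $a\neq b$ and $c=n_1a+n_2b$. With respect to $g$, the principal curvatures of the slices are $a\chi$ and $b\chi$, where $\chi=e^{f-c\tau}$. Moreover, $\varphi=\dot f\chi$ and $\chi'=-(c-\dot f)\chi^2$. So~\eqref{ode} holds with $\lambda=0$, and~\eqref{ric} holds with
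\begin{equation}\label{beta}
\beta=(a+b-c+\dot f)\chi\,.
\end{equation}
The metric~\eqref{exc} corresponds to $a=1+(n_2-1)\varepsilon$, $b=1-(n_1-1)\varepsilon$ and $f=(n-2)\tau$. For these values the differential equation in~\eqref{kasner} reduces to~\eqref{eps}, and $\beta=\chi=\frac\varphi{n-2}$. Hence (R) holds by Lemma~\ref{level}.
\qed

\section{Proof of Theorem~\ref{harmonic}}

Assume (H). If $p=1$, the solution is of warped type. The other cases are settled by the next two lemmas.

\begin{lemma}
If $p\geq3$, then alternative {\rm(iv)} holds.
\end{lemma}

\begin{proof}
We work with $\widehat g$ and apply Lemma~\ref{key}. The function $\eta=Nm_0+m_1H$ is constant, and so is $m_0+\frac12m_1'$ by~\eqref{k2}. Hence $m_1H-\frac N2m_1'$ is constant, and Lemma~\ref{two} forces $m_1\equiv0$. Therefore $m$ is constant, $m_0=-\alpha m_2$ and $mH=\omega=-(n-2)\kappa\psi'\neq0$. Since $u=-\kappa\psi$, we have $(n-2)(u'^2-\kappa\psi'^2)=\frac\mu\kappa\omega^2$ and $w'=\frac\mu\kappa\omega$. Thus~\eqref{k3} yields
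\begin{equation}\label{sq}
\sum_in_ix_i^2=\vartheta\Big(\sum_in_ix_i\Big)^2\,,\qquad w'=-\vartheta H\,,\qquad\text{where}\quad\vartheta=-\frac{\mu m}\kappa\,.
\end{equation}

At most two of the $x_i$ are constant, with values $\pm\sqrt\alpha$. Let $P\geq1$ be the number of the others. They have the form
$$
x_i=\frac1{t-c_i}\quad\text{if }\alpha=0\,,\qquad\quad x_i=\sqrt\alpha\,\frac{z+c_i}{z-c_i}\,,\quad z=e^{2\sqrt\alpha\,t}\,,\quad c_i\neq0\quad\text{if }\alpha\neq0\,,
$$
with distinct constants $c_i$, which are real when $\alpha\geq0$. So the first equation in~\eqref{sq} is an identity between rational functions. Its double poles show that all the nonconstant $x_i$ have the same multiplicity $k$, and that $\vartheta=1/k$.

If $\alpha=0$, the leading terms as $t\to\infty$ give $kP=kP^2$. Then $P=1$ and $p\leq2$, a contradiction. If $\alpha<0$, no $x_i$ is constant, and letting $z\to\infty$ gives the same contradiction. Hence $\alpha>0$, and after a homothety $\alpha=1$.

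Let $n_\pm\geq0$ be the multiplicities of the constant eigenvalues $\pm1$. Letting $z\to\infty$ and $z\to0$, we get $kN=(n_+-n_-\pm kP)^2$ for both signs. Hence $n_+=n_-$ and $2n_++kP=N=kP^2$. In particular $P\geq2$, since $P=1$ would give $p=1$. Now~\eqref{sq} says that $\sum_{i<j}x_ix_j$ is constant, the sum being over the nonconstant eigenvalues. Its residues vanish, that is,
$$
\sum_{j\neq i}\frac{c_i+c_j}{c_i-c_j}=0\qquad\text{for all }i\,.
$$
Multiplying by $c_i^2$ and summing over $i$, we find $\sum_{i<j}(c_i+c_j)^2=0$. Thus $P=2$, the two constants $c_i$ are opposite, and $n_\pm=k$. After a translation and possibly a reflection of $t$, we have $t>0$ and the eigenvalues are
$$
x_1=1\,,\qquad x_2=-1\,,\qquad x_3=\tanh t\,,\qquad x_4=\coth t\,,
$$
each with multiplicity $k$.

By~\eqref{k1}, $K_{ij}=m_2(x_ix_j-1)$ for $i\neq j$. The identity of Lemma~\ref{cartan} for $i=1$ then reads $-3km_2=0$. Consequently $m=-1$, $K_{ij}=0$ for $i\neq j$, and $r_i=1-x_i^2$. The point of $\Sigma$ was arbitrary, so Lemma~\ref{cartan} shows that $\widehat g$ is the numerator in~\eqref{four}, with Einstein constants $0,0,1,-1$. This requires $k\geq2$.

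Finally, $\frac1k=\vartheta=\frac\mu\kappa$ and $n=4k+1$ give $\mu=\frac1{1-3k}$, while $w'=-H/k=-2\coth2t$. Since $g=e^{2w}\widehat g$ and $f=-w/\mu$, we obtain~\eqref{four}. The value of $\lambda$ is computed at the end of this section.
\end{proof}

{\em From here on, all the symbols refer again to the metric $g$.}

\medskip

For $\mu\neq0,\pm1$, the two main identities in the next proof also appear in~\cite[Section~4]{CLS}.

\begin{lemma}
If $p=2$, then alternative {\rm(ii)} or {\rm(iii)} holds.
\end{lemma}

\begin{proof}
Set $s=x_1+x_2$, $q=x_1x_2$, $\sigma=s+\mu\varphi$, $Z=s+\mu H$ and $B=H-(1+\mu)\varphi$. Equations~\eqref{ric} and~\eqref{ode} become
\begin{equation}\label{h1}
x_i'=\alpha+q-\sigma x_i\,,\qquad r_i=\lambda+\alpha+Bx_i-x_i^2\,,\qquad\varphi'=\lambda+N\alpha-\mu\varphi H+\mu\varphi^2\,.
\end{equation}
The relations $r_i'+2x_ir_i=0$ say that $x_1$ and $x_2$ are roots of
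$$
(B+2\mu\varphi)x^2+(B'-\mu\varphi B+2\lambda)x+\alpha'+B\alpha\,.
$$
This polynomial therefore equals $(B+2\mu\varphi)(x^2-sx+q)$. Computing $B'$ from~\eqref{h1} and comparing coefficients, we get
\begin{gather}
\label{h2}(1-\mu)(\lambda-\varphi Z)+N(q-\mu\alpha)=0\,,\\
\label{h3}\alpha'=-H(\alpha-q)+\varphi\big((1+\mu)\alpha-(1-\mu)q\big)\,.
\end{gather}
From~\eqref{h1} and~\eqref{h3},
\begin{align*}
(\varphi Z)'&=(\lambda+N\alpha-\varphi Z)Z+(2+N\mu)\varphi(\alpha+q)\,,\\
(q-\mu\alpha)'&=(\alpha-q)Z-\mu(1+\mu)\varphi(\alpha+q)\,.
\end{align*}
Moreover, \eqref{h2} can be written as $(1-\mu)(\lambda+N\alpha-\varphi Z)=N(\alpha-q)$. Hence the multiples of $Z$ cancel in the derivative of~\eqref{h2}, which reduces to $-2\kappa\varphi(\alpha+q)=0$. We conclude that
$$
\alpha=-q\,,\qquad x_i'=-\sigma x_i\,.
$$
In particular, each $x_i$ vanishes either identically or nowhere.

Suppose that one of them vanishes, say $x_2$. Then the metric is the product of $M_1$, with metric $dt^2+y_1^2g_1$, and of an Einstein manifold with constant $r_2=\lambda$. Since $J'=-\varphi\alpha=0$, the scalar curvature of $M_1$ is constant. Its Ricci eigenvalues are $\lambda-\varphi x_1$ and $\lambda-\varphi'+\mu\varphi^2=\mu n_1\varphi x_1$. If $\mu\neq1$, they coincide by~\eqref{h2}. This is alternative (ii).

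Suppose instead that $q\neq0$. Comparing $\alpha'=-q'=2\sigma q$ with~\eqref{h3}, we find $\sigma=H-\varphi$, that is, $B=s$. Then~\eqref{h1} gives $r_i=\lambda$, and $r_i'=-2x_ir_i$ forces $\lambda=r_1=r_2=0$. The ratio $x_1/x_2$ is constant, so there is a coordinate $\tau$ with $x_1dt=a\,d\tau$ and $x_2dt=b\,d\tau$, for distinct nonzero constants $a,b$. Since
$$
\Big(\log\frac{dt}{d\tau}\Big)'=\sigma=H-\varphi=(c\tau-f)'\,,
$$
the metric has the form~\eqref{kasner}. The differential equation there is the second equation in~\eqref{ode}, and $B=s$ means $(1+\mu)\dot f=c-a-b$. This is alternative (iii).
\end{proof}

For later use, we note that in case (iii) we have $Z=(1+\mu)\sigma$. If $\mu\neq-1$, then~\eqref{h2} gives $(1-\mu)\varphi\sigma=Nq\neq0$. Hence
\begin{equation}\label{inc}
\text{in case (iii) with $\mu\neq-1$, both $\dot f$ and $c-\dot f$ are nonzero constants.}
\end{equation}

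We turn to the converse. Case (i) was noted above, and case (iii) follows from~\eqref{beta}, which now reads $\beta=-\mu\varphi$.

In case (ii), the factor $M_1$ is either a surface of constant curvature, or has constant scalar curvature and zero Cotton tensor (the converse part of the proof of Lemma~\ref{level} is valid in dimension three as well). So the Ricci tensors of both factors are Codazzi. The same is then true for the product, and (H) holds.

In case (iv), put $S=\sinh2t$ and $C=\cosh2t$. The arclength derivative is $S\frac d{dt}$, and
\begin{gather*}
(x_1,\dots,x_4)=(S-2C,\,-S-2C,\,-C-1,\,1-C)\,,\qquad(r_1,\dots,r_4)=(0,\,0,\,2C-2,\,-2C-2)\,,\\
H=-6kC\,,\qquad|h|^2=12kC^2\,,\qquad\varphi=2(1-3k)C\,,\qquad\mu\varphi=2C\,.
\end{gather*}
Substituting, we see that~\eqref{ode} holds with $\lambda=-4$, and that $x_i'+x_i^2+\mu\varphi x_i=-3S^2$ for every $i$. Hence (H) holds by Lemma~\ref{level}.
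\qed

\section{Proof of Theorem~\ref{global}}

We first check that $g$ and $f$ are real analytic. By~\eqref{id4} and connectedness, $\rho=V(\psi)$ on $M$, where $V$ is a solution of the linear equation $\frac{dV}{d\psi}=2\kappa(V-\lambda e^{2\psi})$. In harmonic coordinates for $\widetilde g$, the two equations in~\eqref{id3} then form an analytic elliptic system for $(\widetilde g,\psi)$, whose smooth solutions are analytic (see~\cite{DK,Morrey}). In particular, the regular points of $f$ are dense, and the ``if'' parts follow from Theorems~\ref{radial} and~\ref{harmonic}.

For the other direction we use three classical facts about a complete, simply connected, analytic Riemannian manifold of dimension $l\geq2$.
\begin{enumerate}
\item[(a)] If $l\geq3$, a conformal vector field on a connected open set extends to a global analytic one~\cite{Amores}.
\item[(b)] If $\phi$ is a nonconstant function with $\nabla^2\phi=\frac{\Delta\phi}lg$, then the manifold is either a warped product $\RR\times_yF$ with $\phi=\phi(t)$, or a rotationally symmetric $\RR^l$ or $\SS^l$ with $\phi$ radial. The only critical points of $\phi$ are the poles~\cite{Tashiro}.
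\item[(c)] A local Riemannian product decomposition extends to a global one. Indeed, the local and global holonomy groups agree, and de Rham's theorem applies~\cite[Sections~II.10 and~IV.6]{KN}.
\end{enumerate}
Fix a regular point of $f$, and consider the model describing the solution near it.

If the model is of warped type, the field $y\partial_t$ is closed, conformal and proportional to $\nabla f$. By (a) and analyticity, it extends to a global field with the same properties. This field is the gradient of a function $\phi$ as in (b). From $d\phi\wedge df=0$ we get $f=f(t)$, and the fiber is Einstein by~\eqref{ode}. So $M$ is globally of warped type.

If the model is the product of Theorem~\ref{harmonic}(ii), then $M=M_1\times M_2$ by (c). By analyticity, $f$ is a function on $M_1$ and the curvature conditions on the factors hold everywhere. If $\dim M_1\geq3$, the previous argument applies to $M_1$. If $\dim M_1=2$, then $M_1$ has constant curvature, and (b) applies to $\phi=e^{-\mu f}$, or to $\phi=f$ when $\mu=0$.

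In the remaining models the curves orthogonal to the slices are geodesics, along which $f$ is an analytic function of the arclength. On $M$, the restriction of $f$ to a geodesic is analytic on all of $\RR$. Hence a model is excluded as soon as its potential, continued along such a curve, becomes unbounded within finite length. This happens in the following cases.

For~\eqref{four}, it happens as $t\to+\infty$.

For Theorem~\ref{harmonic}(iii) with $\mu\neq-1$, it happens at one end of the $\tau$--line, by~\eqref{inc}.

For Theorem~\ref{harmonic}(iii) with $\mu=-1$, we have $c=a+b$, that is, $(n_1-1)a+(n_2-1)b=0$. As $n_1+n_2\geq3$, this gives $ab<0$. By~\eqref{kasner}, the function $E=e^{2f}$ solves $\ddot E-2c\dot E+2NabE=0$. Thus
$$
E=A_+e^{\nu_+\tau}+A_-e^{\nu_-\tau}\,,\qquad\nu_-<0<\nu_+\,,\quad\nu_++\nu_-=2c\,.
$$
One of the coefficients is positive, say $A_+$, the other case being symmetric. Then $E$ stays positive as $\tau$ increases, and $f\to+\infty$. The length element $e^{c\tau}E^{-1/2}d\tau$ decays like $e^{\nu_-\tau/2}d\tau$, so the length is finite.

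For~\eqref{exc}, it happens at one end of the $\tau$--line, unless $(n_1-n_2)\varepsilon=1$.

We are left with~\eqref{exc} and $(n_1-n_2)\varepsilon=1$. Exchanging the two fibers and the sign of $\varepsilon$ if necessary, we may assume $n_1>n_2$. After a homothety, the substitution $\tau=(n_1-n_2)t$ gives~\eqref{solv} locally, and~\eqref{eps} gives the value of $\mu$. By analyticity, $|\nabla f|$ and the eigenvalues of $\nabla^2f$ are constant on all of $M$. The flow of $\nabla f/|\nabla f|$ therefore identifies $M$ with $\RR\times\Sigma$, where the level set $\Sigma$ is complete and simply connected. The principal curvatures of all the slices are $n_1-1$ and $1-n_2$. By Lemma~\ref{cartan} and de Rham's theorem, $\Sigma=F_1\times F_2$ and~\eqref{solv} holds globally. The factors are Ricci--flat by~\eqref{ode}.
\qed

\medskip

The first example of the form~\eqref{solv} lives on $\RR^6$:
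$$
g=dt^2+e^{4t}g_{\RR^3}+e^{-2t}g_{\RR^2}\,,\qquad f=4t\,,\qquad\mu=-\tfrac78\,,\qquad\lambda=0\,.
$$
Hence neither completeness nor homogeneity of the metric removes the restriction on $\mu$ in the last sentence of Theorem~\ref{radial}.

We do not know whether, for $\mu>\frac1{2-n}$, condition (R) can be weakened further to $\WWW(\nabla f,\cdot,\nabla f,\cdot)=0$. Our proof needs the remaining components of (R) in Lemma~\ref{level}, to show that the level sets of $f$ are equidistant and that their shape operator is a Codazzi tensor.

\end{document}
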